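# Beating Greedy for Stochastic Matroid Intersection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study matroid intersection in the query-commit and price-of-information models. In the first model, every element exists independently with a known probability, and an element that is queried and found to exist must be selected. For weighted instances with $k$ arbitrary matroids, the best guarantee previously known in either model was the ratio $1/k$ of the greedy algorithm. Gamlath, Kale, and Svensson improved on greedy for bipartite matching, but their algorithm and its successors depend on the vertices of the graph.

We show that greedy can be beaten for every $k\ge2$. For two matroids, we give a polynomial-time $6/11$-approximation in both models. For $k\ge3$, we obtain $1/k+\Omega(1/k^5)$. For unweighted query-commit instances, we obtain $2/(2k-1)-\varepsilon$, which is $2/3-\varepsilon$ for two matroids. Our algorithms perform local search even though they can never discard an element. They simulate the queries to elements that will later be removed, and they find replacements through a linear program (LP) with submodular constraints.

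## 1 Introduction

Matroid intersection is a common generalization of bipartite matching, arborescences, and colorful spanning trees. The input consists of matroids $M_1,\dots,M_k$ on a ground set $E$ of $n$ elements, and a set is *feasible* if it is independent in all of them. We consider two models in which the weights are random and learning them has a cost.

In the *query-commit* model, element $e$ has a known weight and exists independently with probability $p_e$. We may query $e$ only if it can be added to our current solution, and we must add it if it exists. The benchmark is the expected weight of the best feasible set of existing elements. In the *price-of-information* model of Singla [Sin18], we pay $c_e$ to see the random value of $e$, and we finally select a feasible set of inspected elements. The objective is value minus payments, and the benchmark is the best adaptive policy.

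In both models, greedy is optimal for one matroid and is a $(1/k)$-approximation for $k$ matroids [Sin18]. Gamlath, Kale, and Svensson [GKS19] improved $1/2$ to $1-1/e$ for bipartite matching, where both matroids are partition matroids. To our knowledge, it has remained open whether greedy can be beaten for the weighted intersection of general matroids, even when $k=2$. We answer this question affirmatively for every $k\ge 2$, with polynomial-time algorithms that use independence oracles.

| Setting | Previous ratio | This paper |
|---|---|---|
| Weighted, $k=2$, both models | $1/2$ | $6/11$ (Theorems 8 and 14) |
| Weighted, $k\ge3$, both models | $1/k$ | $1/k+1/(400k^5)$ (Theorems 9 and 14) |
| Unweighted query-commit, $k=2$ | about $1/2+10^{-4}$, via [GS17] | $2/3-\varepsilon$ (Theorem 12) |
| Unweighted query-commit, $k\ge3$ | $1/k+\Omega(1/k^4)$, via [GS17] | $2/(2k-1)-\varepsilon$ (Theorem 12) |

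We do not claim that these ratios are optimal. In particular, we leave open whether $1-1/e$ is achievable for two weighted matroids.

### Techniques

We take two ideas from [GKS19]. The first concerns a set of mutually exclusive options, such as the edges at a vertex. Suppose that $x\ge0$ satisfies
$$\sum_{e\in F}x_e\le\Pr[\text{some element of }F\text{ exists}]\qquad\text{for all }F.$$
Then querying in a suitable random order selects each $e$ with probability exactly $x_e$. The second idea is that a query to which we do not want to commit can be replaced by a coin flip, without changing the distribution of the process.

A general matroid has no vertices, so we create them. When an element $g$ is removed from a solution, the elements that can take its place in $M_i$ are mutually exclusive, and the first idea applies to them. One removal opens $k$ such places, so it may gain more than it loses. The model forbids removals, but if we decide *before* querying $g$ that it will be removed, then the second idea lets us simulate the query. We can therefore run any local search whose removals are fixed in advance.

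For unit weights, we repeatedly redraw the existence of a random element and repair the solution. The instance always has its original distribution, and the expected size of the solution drifts upward until it reaches a $2/(2k-1)$ fraction of the optimum.

With weights, timing matters. If we replace $g$ immediately, its replacements may block other elements that are almost as heavy. If we wait until greedy has finished, very light elements may block the replacements. We therefore scan the weights in decreasing order and keep an element of weight $w$ on probation until the scan reaches $\lambda w$. A rank argument shows that either the scan itself collects much more than the greedy bound, or many elements have heavy replacements when their probation ends.

#### Organization of the Paper

After discussing earlier work, we treat the replacement of a single element in Section 2. Section 3 gives the weighted algorithm, and Section 4 gives the unweighted one. Section 5 carries the weighted results over to the price-of-information model.

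### Related Work

For weighted bipartite matching in the query-commit model, the ratio of [GKS19] was improved by Derakhshan and Farhadi [DF23], then to $0.641$ by Chen et al. [CHLT25], to $0.659$ by Huang et al. [HSWZ25], and to $0.698$ by Peng and Tang [PT26]. For unweighted bipartite graphs, $0.705$ is known [CHS24]. These ratios are better than ours, but the algorithms assign ranks or arrival times to vertices. An earlier sampling lemma of the kind used in [GKS19] is due to Costello et al. [CTT12].

The closest work on general matroids is that of Guruganesh and Singla [GS17], who study *unweighted* matroid intersection when elements arrive online in random order. They obtain $1/2+\delta$ with $\delta>10^{-4}$, and $1/k+\Omega(1/k^4)$ for $k$ matroids. Their guarantees transfer to the unweighted query-commit model if one simulates the elements that their algorithm would not pick. Building on Konrad, Magniez, and Mathieu [KMM12], they mark a random part of a greedy solution and replace it by elements spanned in exactly one matroid. Our ghosts and candidates follow this idea. The probation schedule, the redrawing process, the use of the LP, and their analyses are the contributions of this paper.

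#### Further Related Work on Probing and Local Search

Gupta and Nagarajan [GN13] introduced stochastic probing under matroid constraints. Adamczyk, Sviridenko, and Ward [ASW16] obtained the ratio $1/(k_{\rm in}+k_{\rm out})$ for linear objectives, which is $1/k$ in our setting. The reduction in Section 5 is due to Kleinberg, Waggoner, and Weyl [KWW16] and Singla [Sin18]. The idea of keeping a random state stationary while simulated coordinates are replaced by real ones also appears in the contention resolution schemes of Aminian, Niazadeh, and Nuti [ANN26]. Our unweighted bound uses the classical counting argument for short augmentations; see [LSV13] for offline local search on $k$ matroids.

## 2 Replacing a Single Element

In this section, we design the routine that refills a solution after one element leaves it. We define the possible replacements, bound the best choice among them by an LP, and turn the LP solution into a query strategy.

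Throughout, $k\ge2$. We write $\operatorname{rk}_i$ and $\operatorname{span}_i$ for rank and span in $M_i$, and
$$\operatorname{rk}_i(A\mid B)=\operatorname{rk}_i(A\cup B)-\operatorname{rk}_i(B).$$
For a vector $x$, we write $x(F)=\sum_{e\in F}x_e$.

### 2.1 Candidates and exchanges

Let $L_i$ be independent in $M_i$ for each $i\in[k]$, and let $g$ belong to all of these sets. An element $e$ is an *$i$-candidate* for $g$ if
$$e\in\operatorname{span}_i(L_i)\setminus\operatorname{span}_i(L_i-g)\qquad\text{and}\qquad e\notin\operatorname{span}_j(L_j)\ \text{ for all }j\ne i .$$
Let $C_i$ be the set of $i$-candidates. The sets $C_1,\dots,C_k$ are disjoint.

For $i\neq i'$, candidates $e\in C_i$ and $e'\in C_{i'}$ *clash in $M_j$*, where $j\notin\{i,i'\}$, if they are parallel in $M_j/L_j$. They are *compatible* if they clash in no matroid. Two elements of the same $C_i$ are never called compatible. There are no clashes when $k=2$.

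Let $H$ be empty, a single candidate, or a compatible pair. To *exchange $g$ for $H$*, we do the following for each $i$. If $H$ contains an $i$-candidate, we swap it for $g$ in $L_i$. We then append the other members of $H$ to $L_i$. Note that $g$ stays in $L_i$ if $H$ has no $i$-candidate.

**Lemma 1.** *The swap leaves $\operatorname{span}_i(L_i)$ unchanged, and each appended element lies outside the current span of $L_i$. In particular, $L_i$ remains independent, and $(L_i-g)\cup H$ is independent in $M_i$.*

*Proof.* The fundamental circuit of an $i$-candidate with respect to $L_i$ contains $g$, which gives the first claim. The other members of $H$ lie outside $\operatorname{span}_i(L_i)$ by definition. If there are two of them, they are not parallel in $M_i/L_i$, because they are compatible. ∎

### 2.2 Upper-bounding the best replacement

Suppose that each candidate $e$ is *active* independently with a known probability $p_e$. Let $\omega$ be the largest size of a set of pairwise compatible active candidates, and let
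$$f(F)=1-\prod_{e\in F}(1-p_e).$$
For each $j$, let $\mathcal Q_j$ be the partition of $\bigcup_{i\ne j}C_i$ into parallel classes of $M_j/L_j$. Consider the following program, which we call $\mathrm{LP}_{\rm rep}$.
$$
\begin{aligned}
\text{Maximize }\ & \textstyle\sum_e x_e,\\
\text{subject to }\ & x(F)\le f(F) &&\text{for all } i\in[k],\ F\subseteq C_i,\\
& x(Q)\le 1 &&\text{for all } j\in[k],\ Q\in\mathcal Q_j,\\
& x\ge0 .
\end{aligned}
$$

**Lemma 2.** *The program $\mathrm{LP}_{\rm rep}$ has value at least $\mathbb E[\omega]$ and can be solved in polynomial time.*

*Proof.* For each outcome, fix a largest pairwise compatible set of active candidates, and let $x_e$ be the probability that it contains $e$. This set has at most one element in each $C_i$ and in each $Q\in\mathcal Q_j$. It meets $F$ only if some element of $F$ is active. Hence $x$ is feasible and has value $\mathbb E[\omega]$.

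Since $f$ is submodular, the first family of constraints can be separated by submodular minimization. The second family has polynomial size. Thus the ellipsoid method applies [GLS88]. ∎

### 2.3 Structure of the LP and how to use it

The next lemma is the rounding step of [GKS19, Lemmas 5 and 6]. We recall its proof.

**Lemma 3.** *Let $x\in\mathbb R_{\ge0}^{C}$ satisfy $x(F)\le f(F)$ for all $F\subseteq C$. In polynomial time, we can sample a sequence of distinct elements of $C$ whose first active element is $e$ with probability $x_e$, for every $e\in C$.*

*Proof.* The constraints define a polymatroid. By Edmonds [Edm70], each vertex $y$ comes from a sequence $e_1,\dots,e_\ell$, with
$$y_{e_a}=f(\{e_1,\dots,e_a\})-f(\{e_1,\dots,e_{a-1}\})$$
and all other coordinates zero. This difference is the probability that $e_a$ is the first active element of the sequence. The sequence can be recovered from $y$ by repeatedly appending an element of the support that keeps the prefix tight. Write $x$ as a convex combination of vertices [GLS88, Theorem 6.5.11], and sample a vertex according to its coefficient. ∎

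> **Algorithm 1: Replace.**
> 1. Solve $\mathrm{LP}_{\rm rep}$ to get $x$, and choose $i\in[k]$ uniformly at random.
> 2. Apply Lemma 3 to the restriction of $x$ to $C_i$. Query the resulting sequence until an active element $h$ is found.
> 3. If $h$ was found, query the candidates compatible with $h$ until one is active. Otherwise, query the remaining candidates until one is active.
> 4. Return the set $H$ of active elements found.

**Lemma 4.** *Replace returns a set $H$ with $\mathbb E|H|\ge\mathbb E[\omega]/(k-1)$.*

*Proof.* Put $\mu_i=x(C_i)\le1$ and $\mu=\sum_i\mu_i$. The set $H$ is nonempty whenever some candidate is active. Since $\mu_i\le f(C_i)$, we have
$$\Pr[|H|\ge1]\ge1-\prod_i(1-\mu_i).$$

Suppose that Step 2 finds $h\in C_i$. That step has not looked at any other set $C_{i'}$. Let $F_{i'}\subseteq C_{i'}$ consist of the candidates compatible with $h$. Step 3 succeeds with probability at least
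$$\max_{i'\ne i}f(F_{i'})\ge\frac1{k-1}\sum_{i'\ne i}x(F_{i'}).$$
Therefore $\Pr[|H|=2]\ge P/(k(k-1))$, where $P$ is the sum of $x_hx_{h'}$ over ordered compatible pairs.

We now bound the contribution of clashing pairs. A class $Q\in\mathcal Q_j$ meets at most $k-1$ of the sets $C_i$. By Cauchy–Schwarz and $x(Q)\le1$,
$$\sum_{i\ne i'}x(Q\cap C_i)\,x(Q\cap C_{i'})\le\Big(1-\frac1{k-1}\Big)x(Q)^2\le\frac{k-2}{k-1}\,x(Q).$$
The sum of $x(Q)$ over all $j$ and $Q\in\mathcal Q_j$ is $(k-1)\mu$. Hence $P\ge\sum_{i\ne i'}\mu_i\mu_{i'}-(k-2)\mu$, and
$$\mathbb E|H|-\frac{\mu}{k-1}\ \ge\ 1-\prod_i(1-\mu_i)+\frac{\sum_{i\ne i'}\mu_i\mu_{i'}-(k-2)\mu}{k(k-1)}-\frac{\mu}{k-1}.$$

The right side is multilinear in $(\mu_1,\dots,\mu_k)$, so its minimum over $[0,1]^k$ is attained at a corner. It vanishes at the origin. At a corner with $s\ge1$ ones, it equals
$$\frac{(k-s)(k-s-1)}{k(k-1)}\ge0 .$$
Thus $\mathbb E|H|\ge\mu/(k-1)$, and Lemma 2 completes the proof. ∎

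## 3 A Query-Commit Algorithm for Arbitrary Weights

We work in the multiple-weight version of the model from [GKS19], which we will need in Section 5. The weights $w_e\ge0$ are independent, and their distributions have explicitly given finite supports. A query $(e,v)$, where $v>0$ and $\Pr[w_e\ge v]>0$, reveals whether $w_e\ge v$. It is allowed only if $e$ can be added to the current solution, and a positive answer forces us to add $e$. The ordinary model is the case in which $w_e$ has one positive value. Let
$$\mathrm{OPT}=\mathbb E\big[\max\{w(I):I\text{ feasible}\}\big].$$

In Section 3.1, we describe a process that does not keep every element it finds, and we show how to implement it with commitment. Section 3.2 proves the rank lemma behind the analysis. We apply that lemma to two matroids in Section 3.3 and to more matroids in Section 3.4.

### 3.1 The probation process

The process has parameters $\lambda,\gamma\in(0,1)$ and a *wing rule*, which we specify later. It asks *questions* of the form "is $w_e\ge v$?".

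> **Algorithm 2: Probation.** Label each element a *ghost* independently with probability $\gamma$. Start with $S=L_1=\dots=L_k=\emptyset$. Process the following events in decreasing order of time, breaking ties in a fixed way.
>
> - **Offer.** Element $e$ is offered at each positive time $t$ in the support of $w_e$. If $e\notin\operatorname{span}_i(L_i)$ for all $i$, ask whether $w_e\ge t$. If the answer is yes, call $e$ a *root*, append it to every $L_i$, and schedule its review for time $\lambda t$. Also add it to $S$, unless it is a ghost.
> - **Review of a root $g$.** If $g$ is a ghost, use the wing rule to find a set $H$ of at most two compatible candidates for $g$. Exchange $g$ for $H$, and add $H$ to $S$. The members of $H$ are called *wings*.
>
> Return $S$.

Our wing rules ask only about candidates that are compatible with the wing already found, if any. They put every element that answers yes into $H$, and they stop once $|H|=2$.

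We record three properties of the process.

1. By Lemma 1, each $L_i$ is independent and its span never shrinks. Only ghost roots ever leave $L_i$, so $S\subseteq L_i$ for all $i$. An element that answers yes lies in all the spans afterwards and is never asked about again.
2. A root $g$ found at time $t$ has $w_g=t$. Indeed, it was outside all the spans at its earlier offers, so it answered no to each of them.
3. The label of $g$ does not affect the questions or the sets $L_i$ before the review of $g$. Hence the label is independent of whether $g$ becomes a root, of the weights, and of the sets $L_i$ just before that review.

We *credit* each element of $S$ with the threshold to which it answered yes. Let $\operatorname{val}(S)$ be the total credit.

**Lemma 5.** *There is a polynomial-time query-commit algorithm whose output has expected weight at least $\mathbb E[\operatorname{val}(S)]$.*

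*Proof.* Draw the labels in advance. Call a question *binding* if a positive answer would put the element into $S$. This is known before the question is asked. By Lemma 1, a binding question concerns an element that can be added to the elements kept so far.

We run the process and supply its answers as follows. For each $e$, let $u_e$ be the smallest threshold to which we have answered no. Let $u'_e\ge u_e$ be the smallest threshold for which a real query has failed. Both are initially infinite. For a question $(e,v)$, put
$$q=\Pr[w_e\ge v\mid w_e<u_e],\qquad q'=\Pr[w_e\ge v\mid w_e<u'_e]\ \ge q .$$

- If $q=0$, answer no.
- Otherwise, if the question is not binding, answer yes with probability $q$.
- Otherwise, make the real query $(e,v)$ with probability $q/q'$. Answer yes exactly when the query is made and succeeds.

Given the entire history, the true weight of an unselected element $e$ is conditioned only on $w_e<u'_e$. So in all three cases the answer is yes with conditional probability $q$. This is also its conditional probability when the process is run on a weight vector drawn from the given distribution. The transcripts therefore have the same law. The elements selected by real queries are exactly those of $S$, and each weighs at least its credit. ∎

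From now on, we analyze the process itself, with all questions answered according to one random weight vector $w$.

### 3.2 Counting opportunities for replacement

Fix a run of the process. Let $r$ be the total weight of the roots, including ghosts. Let $m$ be the sum, over all wings, of the times at which they were chosen. For $\sigma>0$, define the following sets.

- $L_i^\sigma$ is the set $L_i$ after all events at times at least $\sigma$.
- $U_\sigma$ is the set of roots $g$ with $\sigma\le w_g<\sigma/\lambda$. These are the roots on probation at time $\sigma$.
- $D_\sigma$ consists of the roots of weight at least $\sigma/\lambda$ and the wings chosen at times at least $\sigma$.

A root enlarges all $k$ sets $L_i$, and a wing enlarges $k-1$ of them. Hence
$$\sum_i\int_0^\infty|L_i^\sigma|\,d\sigma=kr+(k-1)m,\qquad\int_0^\infty|D_\sigma|\,d\sigma=\lambda r+m.\tag{1}$$

**Lemma 6.** *Let $J\subseteq\operatorname{span}_i(L_i^\sigma)$. At least $\operatorname{rk}_i(J\mid D_\sigma)$ roots $g\in U_\sigma$ satisfy $J\not\subseteq\operatorname{span}_i(L_i-g)$ just before their review.*

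*Proof.* Follow the process from time $\sigma$ until all roots of $U_\sigma$ have been reviewed. No other root is reviewed in this period, and $J\subseteq\operatorname{span}_i(L_i)$ throughout. Let $U$ be the part of $U_\sigma$ not yet reviewed, and consider
$$\varphi=\operatorname{rk}_i(J\mid L_i\setminus U).$$
Initially $L_i\setminus U\subseteq D_\sigma$, so $\varphi\ge\operatorname{rk}_i(J\mid D_\sigma)$. At the end, $\varphi=0$.

The set $L_i\setminus U$ changes only by gaining elements, which we consider one at a time. Gaining $z$ lowers $\varphi$ by at most one, and it can do so only if
$$z\in\operatorname{span}_i\big(J\cup(L_i\setminus U)\big).\tag{2}$$
An appended element lies outside $\operatorname{span}_i(L_i)$, so it does not satisfy (2).

The only other gain occurs once at the review of each $g\in U$. There, $z$ is either $g$ itself or the $i$-candidate swapped for it. In both cases $z\notin\operatorname{span}_i(L_i-g)$. Since $L_i\setminus U\subseteq L_i-g$, condition (2) implies $J\not\subseteq\operatorname{span}_i(L_i-g)$. Each unit decrease of $\varphi$ therefore occurs at a different root with the stated property. ∎

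### 3.3 Analysis for two matroids

Let $k=2$, and set
$$\lambda=\tfrac13,\qquad\gamma=\tfrac2{11}.$$
As there are no clashes, the wing rule treats the two sets of candidates separately. For $i=1,2$, it considers all pairs $(e,v)$ with $e\in C_i$ and $v\ge w_g/3$ in the support of $w_e$. It asks about them in decreasing order of $v$ until the first yes. This finds the heaviest $i$-candidate, provided that its weight is at least $w_g/3$, and the credit equals that weight.

For every root $g$, ghost or not, let $b_i(g)$ be the largest weight of an $i$-candidate at its review, or $0$ if there is none. Define
$$d_i(g)=\big(\min\{w_g,b_i(g)\}-w_g/3\big)^+,\qquad\Delta=\sum_{\text{roots }g}\big(d_1(g)+d_2(g)\big).$$
Let $O$ be a maximum-weight feasible set that contains only elements of positive weight.

**Lemma 7.** *In every run, $\ \Delta\ge\frac83\,w(O)-4r-\frac{11}3\,m$.*

*Proof.* For $o\in O$, let $\pi_i(o)$ be the time at which $o$ enters $\operatorname{span}_i(L_i)$, or $0$ if it never does. After its offer at time $w_o$, the element $o$ lies in at least one span. Thus $\max\{\pi_1(o),\pi_2(o)\}\ge w_o$. Since $O$ is independent, at most $|L_i^\sigma|$ of its elements have $\pi_i(o)\ge\sigma$. Integrating and using (1) gives
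$$\sum_{o\in O}\big(\pi_1(o)+\pi_2(o)\big)\le2r+m.\tag{3}$$

Fix $i$, let $j=3-i$, and define
$$J_i^\sigma=\{o\in O:\ w_o\ge\sigma,\ \pi_j(o)<\sigma/3\},\qquad X_i^\sigma=\{o\in O:\ \pi_i(o)\ge3\sigma\}.$$
The elements of $J_i^\sigma$ have $\pi_i(o)\ge w_o\ge\sigma$, so Lemma 6 applies to this set. Consider a root $g$ counted by that lemma. Its review takes place at a time at least $\sigma/3$, when all of $J_i^\sigma$ is still outside $\operatorname{span}_j(L_j)$. Hence some element of $J_i^\sigma$ is an $i$-candidate for $g$, and
$$w_g/3<\sigma\le\min\{w_g,b_i(g)\}.\tag{4}$$

Moreover, $L_i^{3\sigma}\subseteq D_\sigma$, so $X_i^\sigma\subseteq\operatorname{span}_i(D_\sigma)$. The number of roots satisfying (4) is therefore at least
$$\operatorname{rk}_i(J_i^\sigma\mid D_\sigma)=\operatorname{rk}_i(J_i^\sigma\cup X_i^\sigma\mid D_\sigma)\ge|J_i^\sigma\cup X_i^\sigma|-|D_\sigma| .$$
For a given root, the values of $\sigma$ satisfying (4) have measure $d_i(g)$. Let $\ell_i(o)$ be the measure of $\{\sigma>0:o\in J_i^\sigma\cup X_i^\sigma\}$. Integrating over $\sigma$, summing over $i$, and using (1), we get
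$$\Delta\ge\sum_{o\in O}\big(\ell_1(o)+\ell_2(o)\big)-\tfrac23r-2m.\tag{5}$$

It remains to bound $\ell_1(o)+\ell_2(o)$. Fix $o$ and drop it from the notation. By symmetry, assume $\pi_1\ge w$. Then $\ell_2\ge\pi_2/3$, and $\ell_1$ is at least the measure of $(0,w/3]\cup(3\pi_2,w]$. We claim that
$$\ell_1\ge w-2\pi_2 .$$
If $\pi_2\ge w/3$, this follows from $\ell_1\ge w/3$. If $\pi_2<w/3$, the part of $(0,w]$ that is not covered has length $(3\pi_2-w/3)^+\le2\pi_2$. Consequently,
$$\ell_1+\ell_2\ge w-\tfrac53\pi_2\ge\tfrac83w-\tfrac53(\pi_1+\pi_2).$$
Substituting this into (5) and applying (3) yields
$$\Delta\ge\tfrac83w(O)-\tfrac53(2r+m)-\tfrac23r-2m=\tfrac83w(O)-4r-\tfrac{11}3m.\qquad∎$$

**Theorem 8.** *For two matroids, there is a polynomial-time query-commit algorithm with expected weight at least $\frac6{11}\mathrm{OPT}$.*

*Proof.* By Property 3, the roots in $S$ have expected credit $\frac9{11}\mathbb E[r]$. Let $y$ be the part of the sum $\Delta$ that comes from ghost roots. Property 3 also gives $\mathbb E[y]=\frac2{11}\mathbb E[\Delta]$. Hence, by Lemma 7,
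$$\mathbb E\big[y+\tfrac23m\big]\ge\tfrac{16}{33}\mathrm{OPT}-\tfrac8{11}\mathbb E[r].\tag{6}$$

Consider a ghost root $g$, reviewed at time $t=w_g/3$. If it gets no wing from $C_i$, then $d_i(g)=0$. If it gets one, then the wing has credit at least $t+d_i(g)$, and $d_i(g)\le2t$. So the wings have total credit at least $m+y$, and $y\le2m$. The latter inequality is equivalent to $m+y\ge\frac98(y+\frac23m)$. Using (6), we conclude that
$$\mathbb E[\operatorname{val}(S)]\ge\tfrac9{11}\mathbb E[r]+\tfrac98\Big(\tfrac{16}{33}\mathrm{OPT}-\tfrac8{11}\mathbb E[r]\Big)=\tfrac6{11}\mathrm{OPT}.$$
The theorem now follows from Lemma 5. ∎

*Remark.* The analysis of this algorithm is tight. Consider bipartite matching on a four-cycle with deterministic weights $1+\varepsilon,\ 1,\ \frac13+\varepsilon,\ 1$ in cyclic order. The first and third edges become roots, and neither has a candidate at its review. The algorithm earns $\frac9{11}(\frac43+2\varepsilon)$, while the optimum is $2$.

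### 3.4 Analysis for three or more matroids

When $k\ge3$, the heaviest $i$-candidate may clash with all the other useful candidates, so we choose wings through the LP. Set
$$\delta=\frac1{4k},\qquad\lambda=\frac1{32k^2},\qquad\Gamma=\frac{(1-\delta)(1+1/\lambda)}{\delta(k-1)},\qquad\gamma=\frac1{k\Gamma-1/(2k)} .$$
Then $128k^2\le\Gamma\le178k^2$ and $1/(k\Gamma)\le\gamma\le1/\Gamma$. It follows that
$$\lambda+4\gamma\le\delta^2,\qquad\gamma\Gamma=\frac1k\Big(1+\frac\gamma{2k}\Big)\ge\frac1k+\frac1{400k^5}.\tag{7}$$

At the review of $g$, call a candidate $e$ active if $w_e\ge(1-\delta)w_g$. Given the answers so far, these events are independent and their probabilities are known. The wing rule runs Replace with these probabilities. For every root $g$, ghost or not, let $\omega_g$ be the value of $\omega$ at its review.

**Theorem 9.** *For $k\ge3$ matroids, there is a polynomial-time query-commit algorithm with expected weight at least $\big(\frac1k+\frac1{400k^5}\big)\mathrm{OPT}$.*

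*Proof.* Let $Z=\sum_g w_g\omega_g$, where the sum is over all roots. By Property 3 and Lemma 4,
$$\mathbb E[\operatorname{val}(S)]\ge(1-\gamma)\,\mathbb E[r]+\frac{\gamma(1-\delta)}{k-1}\,\mathbb E[Z].\tag{8}$$

To bound $Z$, fix a run and let $O$ be as in Section 3.3. For each $j$, we maintain a growing set $K_j\subseteq O$ such that
$$\operatorname{rk}_j(O\setminus K_j\mid L_j)=|O\setminus K_j|.$$
Swaps do not affect this condition. When an element is appended to $L_j$, moving at most one element into $K_j$ restores it. In this proof, let $\pi_j(o)$ be the time at which $o$ enters $K_j$, or $0$ if it never does. Since $O\cap\operatorname{span}_j(L_j)\subseteq K_j$ and $|K_j|\le|L_j|$, we have
$$\max_j\pi_j(o)\ge w_o,\qquad\sum_{o,j}\pi_j(o)\le kr+(k-1)m.\tag{9}$$

At the review of $g$, consider the $i$-candidates that belong to $O\setminus\bigcup_{j\ne i}K_j$. Let $b_i(g)$ be their largest weight, or $0$ if there are none. Two such candidates for different indices $i,i'$ are compatible, since both lie in $O\setminus K_j$ for all $j\notin\{i,i'\}$. Hence at most $\omega_g$ indices have $b_i(g)\ge(1-\delta)w_g$, and
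$$B:=\sum_{g,i}\min\{w_g,b_i(g)\}\le\delta Z+(1-\delta)kr.\tag{10}$$

For a lower bound on $B$, let
$$J_i^\sigma=\{o\in O:\ w_o\ge\sigma,\ \pi_j(o)<\lambda\sigma\text{ for all }j\ne i\}.$$
At time $\sigma$, each element of this set is spanned in some matroid, and that matroid can only be $M_i$. So Lemma 6 applies. The roots it counts are reviewed at times at least $\lambda\sigma$, when $J_i^\sigma$ is disjoint from $K_j$ for all $j\ne i$. Thus at least $|J_i^\sigma|-|D_\sigma|$ roots have $\min\{w_g,b_i(g)\}\ge\sigma$.

If $i$ maximizes $\pi_i(o)$, then $o\in J_i^\sigma$ whenever $\big(\sum_j\pi_j(o)-w_o\big)/\lambda<\sigma\le w_o$. Integrating over $\sigma$ and using (1) and (9), we obtain
$$B\ge\Big(1+\frac1\lambda\Big)w(O)-\frac{kr+(k-1)m}{\lambda}-k(\lambda r+m).$$

Write $R=\mathbb E[r]$. A ghost root has at most two wings, so $\mathbb E[m]\le2\gamma\lambda R$. The terms containing $m$ total at most $2km/\lambda$, whose expectation is at most $4\gamma kR$. Therefore,
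$$\mathbb E[B]\ge(1-\lambda-4\gamma)\,kR-\Big(1+\frac1\lambda\Big)(kR-\mathrm{OPT}).$$
Together with (7) and (10), this gives
$$\mathbb E[Z]\ge(1-\delta)kR-\frac{1+1/\lambda}{\delta}\,(kR-\mathrm{OPT}).$$
Finally, $(1-\delta)^2k/(k-1)\ge1+1/(2k)$. Substituting into (8) and using (7), we get
$$\mathbb E[\operatorname{val}(S)]\ge\Big(1+\frac\gamma{2k}\Big)R-\gamma\Gamma\,(kR-\mathrm{OPT})=\gamma\Gamma\cdot\mathrm{OPT}.$$
The theorem follows from (7) and Lemma 5. ∎

## 4 A Better Algorithm for Unit Weights

We now return to the ordinary query-commit model and assume that all weights are $1$. In this case, we can keep replacing elements until the process is close to equilibrium. Adding loops if necessary, we assume $n\ge3$.

### 4.1 The redrawing process

Each element $e$ has a hidden *status*, which is active with probability $p_e$, independently of the others. An element is *unknown* if its current status has not been looked at. The process maintains a feasible set $T$ of active elements. To *complete* $T$, we repeatedly look at an unknown element $e$ for which $T+e$ is feasible and add it if it is active, until no such element remains.

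> **Algorithm 3: Redraw.** Start with $T=\emptyset$ and complete it. For $s=1,\dots,N$:
> 1. Choose $g_s\in E$ uniformly at random. Redraw its status, so that it becomes unknown.
> 2. If $g_s\in T$, run Replace on the unknown candidates for $g_s$, with $L_1=\dots=L_k=T$. Set $T\leftarrow(T-g_s)\cup H$.
> 3. Complete $T$.
>
> Return $T$.

By Lemma 1, the set $T$ stays feasible. After each step, no active element can be added to it.

**Lemma 10.** *Redraw can be implemented in the query-commit model.*

*Proof.* Draw $g_1,\dots,g_N$ in advance. For each element, use its true existence as the last status it receives, and use private coin flips for all its earlier statuses. This does not change the distribution of the process, and looking at a last status is a real query.

An element found active by a real query is never redrawn, so it stays in $T$. Hence the committed elements always form a subset of $T$, and each real query is allowed. At the end, all statuses are true ones, so $T$ is exactly the set of committed elements. ∎

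### 4.2 Analysis of the drift

For $g\in T$, let $\omega_g$ be the value of $\omega$ for $g$ when $L_1=\dots=L_k=T$.

**Lemma 11.** *Suppose that no active element can be added to $T$. Then every feasible set $O$ of active elements satisfies*
$$\sum_{g\in T}\omega_g\ge2|O|-k|T|.$$

*Proof.* For each $j$, extend $T$ to a basis of $T\cup O$ in $M_j$. Let $K_j$ consist of the elements of $O$ that were not added in this extension. Then $|K_j|\le|T|$ and $O\cap\operatorname{span}_j(T)\subseteq K_j$. Also, $O\setminus K_j$ is independent in $M_j/T$.

By the assumption on $T$, every element of $O$ is spanned by $T$ in some matroid, so it lies in some $K_j$. Let $J_i$ be the set of elements that lie in $K_i$ and in no other $K_j$. Counting memberships gives
$$\sum_i|J_i|+2\Big(|O|-\sum_i|J_i|\Big)\le k|T|,$$
that is, $\sum_i|J_i|\ge2|O|-k|T|$.

An element of $J_i$ is outside $\operatorname{span}_j(T)$ for all $j\ne i$, so it lies in $\operatorname{span}_i(T)$. For any $A\subseteq J_i$, the elements of $T$ on the fundamental circuits of $A$ span $A$, so there are at least $|A|$ of them. By Hall's theorem, we can assign the elements of $J_i$ to distinct elements of $T$ on their fundamental circuits. Each is then an $i$-candidate for the element to which it is assigned.

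Two elements assigned to the same $g$ come from different sets $J_i$ and $J_{i'}$. Both lie in $O\setminus K_j$ for every $j\notin\{i,i'\}$, so they are compatible. Hence $\sum_g\omega_g\ge\sum_i|J_i|$. ∎

**Theorem 12.** *For every $k\ge2$ and $\varepsilon\in(0,1)$, there is a query-commit algorithm for unweighted instances whose output has expected size at least $(1-\varepsilon)\frac2{2k-1}\mathrm{OPT}$. Its running time is polynomial in the input size and $\log(1/\varepsilon)$.*

*Proof.* Let $a_s$ be the expected size of $T$ after step $s$. The choice of the elements to redraw does not depend on the statuses. So after every step, the statuses have their original product distribution, and the largest feasible set of active elements has expected size $\mathrm{OPT}$.

Condition on everything seen up to the end of step $s$. The unknown elements are independently active with their original probabilities. Every active candidate is unknown, because all elements known to be active are in $T$.

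If $g_{s+1}\notin T$, then $T$ does not shrink. If $g_{s+1}=g\in T$, then $T$ loses $g$. By Lemma 4, it gains at least $\mathbb E[\omega_g\mid\text{history}]/(k-1)$ elements in expectation. Averaging over $g_{s+1}$ and the history, and applying Lemma 11, we get
$$a_{s+1}\ge a_s+\frac1n\Big(\frac{2\,\mathrm{OPT}-ka_s}{k-1}-a_s\Big)=a_s+\beta\,(a^*-a_s),$$
where
$$a^*=\frac{2\,\mathrm{OPT}}{2k-1},\qquad\beta=\frac{2k-1}{n(k-1)}\in\Big[\frac2n,1\Big].$$
Thus $a^*-a_N\le(1-\beta)^Na^*\le\varepsilon a^*$ for $N=\lceil n\ln(1/\varepsilon)\rceil$. Lemma 10 completes the proof. ∎

## 5 Extension to the Price-of-Information Model

Here the values $X_e\ge0$ are independent with finite supports, and inspecting $e$ costs $c_e\ge0$. Let $\tau_e$ solve
$$\mathbb E\big[(X_e-\tau_e)^+\big]=c_e,$$
where we take $\tau_e$ to be the largest possible value of $X_e$ if $c_e=0$. Put $Y_e=(\min\{X_e,\tau_e\})^+$. The following lemma is due to [KWW16, Sin18].

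**Lemma 13.** *A policy that selects the set $I$ has expected utility at most $\mathbb E\big[\sum_{e\in I}\min\{X_e,\tau_e\}\big]$. Equality holds if it selects every inspected element with $X_e>\tau_e$.*

*Proof.* The decision to inspect $e$ is independent of $X_e$. Hence the expected payment for $e$ equals $\mathbb E\big[\mathbf 1[e\text{ inspected}]\,(X_e-\tau_e)^+\big]$. This is at least $\mathbb E\big[\mathbf 1[e\in I]\,(X_e-\tau_e)^+\big]$, with equality under the stated condition. Now use $X_e-(X_e-\tau_e)^+=\min\{X_e,\tau_e\}$. ∎

**Theorem 14.** *In the price-of-information model, there is a polynomial-time algorithm with approximation ratio $6/11$ for two matroids, and $1/k+1/(400k^5)$ for $k\ge3$ matroids.*

*Proof.* By Lemma 13, no policy has expected utility greater than $\mathbb E[\max\{Y(I):I\text{ feasible}\}]$. This is the benchmark $\mathrm{OPT}$ of Section 3 for the weights $Y_e$.

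Run the algorithm of Theorem 8 or Theorem 9 on these weights. When it makes a real query $(e,v)$, inspect $e$ unless it has already been inspected, and report whether $Y_e\ge v$. Select the elements to which the algorithm commits.

Every real query has $v>0$ and $\Pr[Y_e\ge v]>0$, so $0<v\le\tau_e$. An inspected element with $X_e>\tau_e$ is therefore selected at its first real query. Every selected element also has $Y_e=\min\{X_e,\tau_e\}$. By the equality case of Lemma 13, our expected utility equals the expected $Y$-weight of the selected set. Theorems 8 and 9 give the claimed ratios. ∎

## References

- [ANN26] M. R. Aminian, R. Niazadeh, and P. Nuti. Stationary online contention resolution schemes: Theory and applications to Bayesian online resource allocation. Preprint, 2026.
- [ASW16] M. Adamczyk, M. Sviridenko, and J. Ward. Submodular stochastic probing on matroids. *Mathematics of Operations Research*, 2016.
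- [CHLT25] Z. Chen, Z. Huang, D. Li, and Z. G. Tang. Prophet secretary and matching: The significance of the largest item. *SODA*, 2025.
- [CHS24] Z. Chen, Z. Huang, and E. Sun. Stochastic online correlated selection. *FOCS*, 2024.
- [CTT12] K. Costello, P. Tetali, and P. Tripathi. Stochastic matching with commitment. *ICALP*, 2012.
- [DF23] M. Derakhshan and A. Farhadi. Beating $(1-1/e)$-approximation for weighted stochastic matching. *SODA*, 2023.
- [Edm70] J. Edmonds. Submodular functions, matroids, and certain polyhedra. In *Combinatorial Structures and Their Applications*, 1970.
- [GKS19] B. Gamlath, S. Kale, and O. Svensson. Beating greedy for stochastic bipartite matching. *SODA*, 2019. arXiv:1909.12760.
- [GLS88] M. Grötschel, L. Lovász, and A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.
- [GN13] A. Gupta and V. Nagarajan. A stochastic probing problem with applications. *IPCO*, 2013.
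- [GS17] G. Guruganesh and S. Singla. Online matroid intersection: Beating half for random arrival. *IPCO*, 2017. arXiv:1512.06271.
- [HSWZ25] Z. Huang, E. Sun, X. Wu, and J. Zhao. Edge-weighted matching in the dark. *FOCS*, 2025.
- [KMM12] C. Konrad, F. Magniez, and C. Mathieu. Maximum matching in semi-streaming with few passes. *APPROX*, 2012.
- [KWW16] R. Kleinberg, B. Waggoner, and E. G. Weyl. Descending price optimally coordinates search. *EC*, 2016.
- [LSV13] J. Lee, M. Sviridenko, and J. Vondrák. Matroid matching: The power of local search. *SIAM Journal on Computing*, 2013.
- [PT26] B. Peng and Z. G. Tang. Harmonic Ranking for edge-weighted oblivious matching. arXiv:2608.12176, 2026.
- [Sin18] S. Singla. The price of information in combinatorial optimization. *SODA*, 2018. arXiv:1711.00405.
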